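\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathbb{L}}
\def\Fp{\mathbb{F}_p}
\def\Zp{\mathbb{Z}_p}
\def\Qp{\mathbb{Q}_p}
\def\OL{\mathcal{O}_L}
\def\fg{\mathfrak{g}}
\def\fb{\mathfrak{b}}
\def\fr{\mathfrak{r}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\sE{\mathsf{E}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\eqdef{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
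\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title{A mod $p$ Lazard isomorphism and the higher $K$-extensions between Serre weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over $\Zp$ with Coxeter number $h$, where $p>3h$ (and $p\neq19$ in type $G_2$), and let $K=G(\Zp)$. We prove a characteristic $p$ analogue of Lazard's comparison between the cohomology of $K$ and that of its Lie algebra. For $K=\GL_n(\OL)$ with $L/\Qp$ unramified, and more generally when $G^{\mathrm{der}}$ is simply connected, it expresses $\Ext^i_K(\sigma,\tau)$ through Lie algebra cohomology for all $i$ and all Serre weights $\sigma,\tau$. For generic weights of unramified $\GL_3$ we compute all these groups explicitly.
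\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be an unramified extension of $\Qp$ of degree $f$. The mod $p$ representations of $\GL_n(L)$ that occur in the Langlands program are largely studied through their restriction to $\GL_n(\OL)$. The irreducible representations of this compact group are the Serre weights, and the groups $\Ext^i$ between them give the terms of their minimal projective resolutions. In particular $\Ext^1$ counts the generators of the basic algebra of $\FF[\![\GL_n(\OL)]\!]$, and $\Ext^2$ counts its relations.

Two kinds of results are known. The first concerns degree one, where most extensions modulo the center are inflated from the finite group. For $\GL_2$ see \cite{BP12,Hu10,HW22}. For $\GL_3$ this was proved by Wang \cite{Wan26} outside an explicit list of pairs, and the generic extensions for the finite group are described in \cite[Lemma~4.2.6]{LLHLM20}. The second concerns all degrees but special coefficients. Lazard \cite{Laz65} computed the cohomology of uniform groups (see also \cite{HKN11}). Dotto and Le Hung \cite{DLH25} computed that of $G(\OL)$ with trivial coefficients, for $G$ split and $p>h+1$, and announced joint work with Won on $p$-small highest weights. They also point out that the Hochschild--Serre spectral sequence for the first congruence subgroup seems intractable, because the finite quotient has infinite cohomological dimension.

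In this paper we treat all degrees and all Serre weights. Let $G$ be a connected reductive group over $\Zp$, for instance $\Res_{\OL/\Zp}\GL_n$, and let $K\eqdef G(\Zp)$. Let $h$ be the largest Coxeter number of a component of its absolute root system $\Phi$ (so $h=n$ in the example). \textbf{We assume throughout that $p>3h$, and that $p\neq19$ if $\Phi$ has a component of type $G_2$.} Let $\fg$ be the Lie algebra of $G$ over $\FF\eqdef\overline{\FF}_p$, and let $L(\nu)$ be the simple $G_\FF$-module of highest weight $\nu$. For a weight $\xi$ put $|\xi|\eqdef\max_{\alpha\in\Phi}|\langle\xi,\alpha^\vee\rangle|$. For a $G_\FF$-module $M$, let $|M|$ be the maximum of $|\xi|$ over its weights, and let $M^\vp$ be its Frobenius twist.

\begin{theorem}[Theorem \ref{thm main}]\label{thm intro}
Let $0\leq m\leq p-h+1$ be an integer and let $M$ be a finite-dimensional $G_\FF$-module with $|M|\leq m(p-1)$. For all $i\geq0$ there are isomorphisms
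\[
H^i(K,M)\cong\bigoplus_{\nu\ \mathrm{dominant},\ |\nu|\leq m}\Hom_G\big(L(\nu)^\vp,H^i(\fg,M\otimes L(\nu))\big).
\]
They are functorial in $M$ and compatible with cup products.
\end{theorem}

The summand $\nu=0$ is $H^i(\fg,M)^G$, which is the analogue of Lazard's formula in characteristic zero. The other summands are needed. For example $H^*(\mathfrak{sl}_2,L(p-3))=0$, while $H^1(\SL_2(\Zp),L(p-3))\neq0$ comes from $\nu=1$. The weights of $M$ may have size of order $p^2$, which is more than enough to cover all Serre weights $F(\lambda)=L(\lambda)|_K$.

\begin{corollary}\label{cor intro}
Suppose that $G^{\mathrm{der}}$ is simply connected. For all Serre weights $F(\lambda),F(\mu)$ and all $i\geq0$ we have
\[
\Ext^i_K(F(\lambda),F(\mu))\cong\bigoplus_{\nu\ \mathrm{dominant},\ |\nu|\leq 2h-2}\Hom_G\big(L(\nu)^\vp,\Ext^i_\fg(L(\lambda),L(\mu)\otimes L(\nu))\big).
\]
If moreover $p\geq5h-5$, then the Yoneda product on the left is the cup product on the right.
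\end{corollary}

There is no genericity hypothesis here and no exceptional pair. For generic $\lambda$ the right-hand side reduces to weight spaces in finitely many $G$-modules, which up to twist do not depend on $\lambda$ (Theorem \ref{thm generic}). This extends the extension graph of \cite{LLHLM20} to all degrees and all such groups. For $\GL_3$ we determine these modules, hence every $\Ext^i$ out of a generic weight (Corollary \ref{cor GL3}). The totals are as follows.

\begin{theorem}\label{thm GL3 intro}
Let $K=\GL_3(\OL)$ and $Z_1=1+p\OL$. Let $\sigma$ be a $4$-deep Serre weight which lies in the upper alcove at exactly $u$ of the $f$ embeddings. Then $\sum_{i,\tau}\dim\Ext^i_{K/Z_1}(\sigma,\tau)\,t^i=P_0^{f-u}P_1^{u}$, where $\tau$ runs over all Serre weights and
\begin{align*}
P_0&=1+7t+6t^2+15t^3+30t^4+15t^5+6t^6+7t^7+t^8,\\
P_1&=1+7t+33t^2+42t^3+30t^4+42t^5+33t^6+7t^7+t^8.
\end{align*}
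\end{theorem}

We do not treat ramified fields. Our bound on $p$ is more restrictive than those of \cite{DLH25} and \cite{Wan26} in the cases they consider.

\medskip

The proof explains the cancellations in the Hochschild--Serre spectral sequence. Let $K_1$ be the first congruence subgroup of $K$ and $G_1$ the Frobenius kernel of $G$. We construct a single complex $C$ of \emph{algebraic} representations, with a product, such that
\[
C|_{G(\Fp)}\cong R\Gamma(K_1,\FF)\qquad\text{and}\qquad C|_{G_1}\cong\Omega^\bullet_{G_1}.
\]
Tensoring with $C$ therefore turns the cohomology of $G(\Fp)$ into that of $K$, and the cohomology of $G_1$ into that of $\fg$. The link between the two complexes is the Witt vector class of \cite{FS97,vdK04}. For $p>\dim G$ one could try to construct $C$ by antisymmetrization, as in \cite{DI87}. To get a bound that is linear in $h$ and independent of $f$, we use a diagonal class and lift an idempotent from $G_1$ to $G$. We then pass from $G(\Fp)$ to $G$ by Lang's theorem and the good filtration of $\FF[G]$. This last step is the method of Bendel, Nakano and Pillen \cite{BNP02}, who obtained a formula of a similar shape for $\Ext^1$ over the finite group. It works here in all degrees at once because the Chevalley--Eilenberg complex has bounded weights.

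\subsection*{Organization of the paper}

In \S\ref{sec small} we collect facts about small representations and the Witt class. In \S\S\ref{sec koszul}--\ref{sec existence} we characterize and construct the complex $C$. In \S\ref{sec lie} we study Lie algebra extensions between simple modules; this is used only for generic weights. In \S\ref{sec main} we prove the results stated above.

\subsection*{Notation}

We assume that $G$ is not a torus, and we also write $G$ for $G_\FF$. Put $d\eqdef\dim G$, $\Gamma\eqdef G(\Fp)$ and $K_n\eqdef\ker(K\to G(\ZZ/p^n))$. Cohomology and extensions for $K$ are taken in smooth $\FF$-representations, and those for $\fg$ are taken over the ordinary enveloping algebra.

Let $\vp:G\to G$ be the Frobenius endomorphism. It has fixed points $\Gamma$ and kernel $G_1$, and it identifies $G/G_1$ with $G$. The module $M^\vp$ is the pullback of $M$ by $\vp$, so $M^\vp|_\Gamma=M|_\Gamma$. For a $G$-module $M$, the group $G_1$ acts trivially on $H^i(\fg,M)$, which is therefore a Frobenius twist.

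Fix a maximal torus and a Borel subgroup $T\subseteq B$ over $\Fp$. Let $X\supseteq X_+\supseteq X_1$ be the sets of all, dominant and $p$-restricted weights, and $X^0\eqdef\{\xi:|\xi|=0\}$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots. We write $\Delta(\nu)$ and $\nabla(\nu)$ for the Weyl module and the dual Weyl module. We have
\begin{gather*}
|M\otimes M'|\leq|M|+|M'|,\qquad|M^\vp|=p|M|,\qquad|\nabla(\nu)|=|\nu|,\\
|\Lambda^i\fg|\leq|2\rho|=2h-2,\qquad|L(\lambda)|\leq(p-1)(h-1)\ \text{ for }\lambda\in X_1.
\end{gather*}

For $S\in\{G,G_1,\Gamma\}$, let $\cD(S)$ be the bounded derived category of finite-dimensional $S$-modules. It is a rigid symmetric monoidal category, and we denote duals by $*$. We regard $G$-modules as modules over $G_1\rtimes G$ through the multiplication map. For bounded complexes $Y,Y'$ of $G_1\rtimes G$-modules, $G$ acts on $\Ext^*_{G_1}(Y,Y')$ and $\Ext^*_\fg(Y,Y')$, compatibly with composition and tensor products. A morphism fixed by this action is called \emph{invariant}.

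\section{Small representations and the Witt class}\label{sec small}

We call a finite-dimensional $G$-module $M$ \emph{small} if $|M|\leq p-h+1$. We call a $G$-module \emph{acyclic} if its $G$-cohomology vanishes in positive degrees.

\begin{lemma}\label{lem small}
\begin{enumerate}
\item Small modules are semisimple, and $\Delta(\nu)=L(\nu)=\nabla(\nu)$ if $L(\nu)$ is small.
\item Let $M$ be finite-dimensional. Then $\Ext^a_G(\Delta(\nu),M)$ vanishes for all $a\geq0$ if $|M|<|\nu|$, and for all $a>0$ if $M$ is small.
\item The modules $\Lambda^i\fg^*\otimes(\fg^*)^{\otimes n}$ are small for $n\leq2$. All tensor powers of $\fg$ and of $\fg^*$ are acyclic.
\item We have $\fg=\fg^G\oplus[\fg,\fg]$, and $[\fg,\fg]$ is a sum of pairwise non-isomorphic nontrivial simple modules, one for each component of $\Phi$. Moreover $H^1(G_1,\FF)=0$, and $G$ acts trivially on $H^*(\fg,\FF)$.
\end{enumerate}
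\end{lemma}

\begin{proof}
Recall that $\Ext^a_G(\Delta(\nu),\nabla(\gamma))=0$ unless $a=0$ and $\nu=\gamma$ \cite[II.4.13]{Jan03}. If $L(\nu)$ is small then $\nu$ lies in the closure of the lowest alcove, so (i) and the second half of (ii) follow from \cite[II.5.6]{Jan03}. For the first half of (ii) we may take $M=L(\gamma)$ and argue by induction on $\gamma$, using $L(\gamma)\subseteq\nabla(\gamma)$.

(iii). We have $|\Lambda^i\fg^*\otimes(\fg^*)^{\otimes n}|\leq2h+2$, unless $h=6$ and there is a component of type $G_2$, in which case the bound is $16$. In both cases this is at most $p-h+1$. Since $\fg$ and $\fg^*$ are small, they have good filtrations, and so do their tensor powers \cite[II.4.21]{Jan03}.

(iv). By (i), $\fg$ decomposes as it does in characteristic zero, which gives the first assertion. A class in $H^1(G_1,\FF)$ is a linear form that kills $[\fg,\fg]$ and all $x^{[p]}$, and these span $\fg$. Finally, a weight $\xi$ of $H^*(\fg,\FF)$ lies in $pX\cap\ZZ\Phi$ and satisfies $|\xi|\leq2h-2<p$, so it is zero.
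\end{proof}

Put $V\eqdef(\fg^*)^\vp$. The functor $A\mapsto G(W_2(A))$ on $\Fp$-algebras, where $W_2$ denotes Witt vectors of length two, is an algebraic group. It is an extension of $G_{\Fp}$ by the vector group of its Lie algebra, on which $G_{\Fp}$ acts through $\mathrm{Ad}\circ\vp$. Since $G$ is affine, the extension has a scheme-theoretic section over $\Fp$. It thus defines the \emph{Witt class}
\[
e\in H^2(G,\fg^\vp)=\Ext^2_G(V,\FF).
\]
Taking $\Fp$-points, we see that $e|_\Gamma$ is the class of the extension $K/K_2\to\Gamma$, pushed out along $K_1/K_2\subseteq\fg$.

\begin{lemma}\label{lem witt}
Regard $e|_{G_1}$ as a $G$-equivariant map $V\to H^2(G_1,\FF)$. Its kernel is $V^G$.
\end{lemma}

\begin{proof}
The kernel contains $V^G$ since $H^2(G,\FF)=0$. Let $\alpha\in\Phi$. The root subgroup $U_\alpha\cong\mathbb G_a$ lifts to the Witt vectors of $\FF$. So the restriction of $e$ to its Frobenius kernel is $c\otimes v$, where $0\neq v\in\fg^\vp$ has weight $p\alpha$ and $c$ is the class of the cocycle $((x+y)^p-x^p-y^p)/p$. The class $c$ is nonzero (see \cite[I.4.22, I.4.25]{Jan03} and \cite[\S4]{vdK04}). Hence $e|_{G_1}$ is nonzero on every nontrivial simple summand of $V$, and we conclude by Lemma \ref{lem small}(iv).
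\end{proof}

\section{Koszul algebras}\label{sec koszul}

Let $E\in\cD(G)$ be the cone of $e:V[-2]\to\FF$. It sits in a triangle $\FF\xrightarrow{u}E\to V[-1]\to\FF[1]$, so $H^0(E)=\FF$ and $H^1(E)=V$. In this section $S$ is one of $G$, $G_1$, $\Gamma$.

\begin{definition}
A \textbf{Koszul algebra} over $S$ is a commutative monoid $R$ in $\cD(S)$, together with a morphism $\iota:E\to R$ in $\cD(S)$, such that $\iota\circ u$ is the unit and $H^1(\iota)$ induces an isomorphism of graded algebras $\Lambda^*V\cong H^*(R)$.
\end{definition}

The name refers to the Koszul complex of $e$. All axioms are identities in $\cD(S)$; no higher coherence is required. We write $\iota_n:E^{\otimes n}\to R$ for the product of $n$ copies of $\iota$, and we put $Y\eqdef E^{\otimes d}$ and $\LL\eqdef\FF[-d]$.

Let $S^2V\subseteq V\otimes V$ denote the symmetric tensors. By Lemma \ref{lem small}, the exact sequences
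\begin{equation}\label{eq koszul}
\Lambda^{i-1}V\otimes S^2V\to\Lambda^iV\otimes V\to\Lambda^{i+1}V\to0
\end{equation}
consist of semisimple $G$-modules. By induction, $V^{\otimes i}\to\Lambda^iV$ has a $G$-equivariant section for every $i$, even when $i\geq p$. Since $\Lambda^dV$ is trivial, we can fix $\omega\in(V^{\otimes d})^G$ with nonzero image in $\Lambda^dV$.

The morphism $\id\otimes u-u\otimes\id:E\to E\otimes E$ vanishes after composition with $u$, so it factors through some $\delta:V[-1]\to E\otimes E$. We define in $\cD(G)$
\[
\psi:\LL\xrightarrow{\ \omega\ }V[-1]^{\otimes d}\xrightarrow{\ \delta^{\otimes d}\ }(E\otimes E)^{\otimes d}\cong Y\otimes Y.
\]
Given Koszul algebras $(R,\iota)$ and $(R',\iota')$ over $S$, their \emph{diagonal class} is
\[
\eta\eqdef(\iota_d\otimes\iota'_d)\circ\psi:\LL\to R\otimes R'.
\]

\begin{lemma}\label{lem diagonal}
\begin{enumerate}
\item The morphism $\eta^\sharp:R^*\otimes\LL\to R'$ induced by $\eta$ is an isomorphism.
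\item In the algebra $R\otimes R'$ we have $(\iota\otimes1)\cdot\eta=(1\otimes\iota')\cdot\eta$, as morphisms $E\otimes\LL\to R\otimes R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_1\eqdef(\iota\otimes\iota')\circ\delta$, and let $\delta_i:V^{\otimes i}[-i]\to R\otimes R'$ be the product of $i$ copies of $\delta_1$. Then $\eta=\delta_d\circ\omega$.

(i). Let $x_1,\ldots,x_d$ be a basis of $V$. On cohomology, $\eta$ is a nonzero multiple of
\[
\prod_{a=1}^d(x_a\otimes1-1\otimes x_a)=\sum_{I\subseteq\{1,\ldots,d\}}\pm x_I\otimes x_{I^c}\in\Lambda^*V\otimes\Lambda^*V.
\]
This tensor is nondegenerate, so $\eta^\sharp$ is an isomorphism on cohomology.

(ii). We claim that $\delta_i$ factors through a morphism $\bar\delta_i$ on $\Lambda^iV[-i]$. This is clear for $i\leq1$. Assume it for $i-1$ and $i$, and consider
\[
\bar\delta_i\cdot\delta_1:(\Lambda^iV\otimes V)[-i-1]\to R\otimes R'.
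\]
Its pullback to $\Lambda^{i-1}V\otimes V\otimes V$ equals $\bar\delta_{i-1}\cdot\delta_2$, because both pull back to $\delta_{i+1}$ along the split surjection from $V^{\otimes(i+1)}$. Since $R\otimes R'$ is commutative and $p\neq2$, the morphism $\delta_2$ vanishes on $S^2V[-2]$. Hence $\bar\delta_i\cdot\delta_1$ vanishes on the first term of \eqref{eq koszul}. As \eqref{eq koszul} consists of semisimple $G$-modules, $\bar\delta_i\cdot\delta_1$ factors through the last term. This proves the claim.

In particular $\delta_{d+1}=0$. The difference of the two morphisms in (ii) factors through $\delta_1\cdot\eta=\delta_{d+1}\circ(\id\otimes\omega)$, so it is zero.
\end{proof}

Taking $R'=R$ in Lemma \ref{lem diagonal}(i), we see that $\iota_d:Y\to R$ has the section
\begin{equation}\label{eq section}
s:R\xrightarrow{(\eta^\sharp)^{-1}}R^*\otimes\LL\xrightarrow{\ \iota_d^*\ }Y^*\otimes\LL\xrightarrow{\ \psi^\sharp\ }Y.
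\end{equation}

\begin{proposition}\label{prop unique}
Any two Koszul algebras $R,R'$ over $S$ are isomorphic as monoids in $\cD(S)$.
\end{proposition}

\begin{proof}
Let $\tr:R\to\LL$ be the projection onto the top cohomology $\Lambda^dV\cong\FF$. Since $\LL$ is invertible, the composite
\[
R\otimes\LL\xrightarrow{\id\otimes\eta}R\otimes R\otimes R'\xrightarrow{\mathrm{mult}\otimes\id}R\otimes R'\xrightarrow{\tr\otimes\id}\LL\otimes R'\cong R'\otimes\LL
\]
defines a morphism $\theta:R\to R'$. It is an isomorphism, by Lemma \ref{lem diagonal}(i) and Poincar\'e duality in $\Lambda^*V$. In symbols, $\theta(a)=(\tr\otimes\id)((a\otimes1)\cdot\eta)$. So Lemma \ref{lem diagonal}(ii) and commutativity give
\[
\theta(\iota(x)\cdot a)=\iota'(x)\cdot\theta(a),
\]
to be read as an equality of morphisms $E\otimes R\to R'$. Since $\Hom_{\cD(S)}(\FF,R')=\FF$, we may rescale $\theta$ so that it preserves the units. By induction $\theta\circ\iota_n=\iota'_n$ for all $n$. The cases $n=d$ and $n=2d$ show that $\theta\circ\mathrm{mult}$ and $\mathrm{mult}\circ(\theta\otimes\theta)$ agree after composition with $\iota_d\otimes\iota_d$. This morphism has the section $s\otimes s$, so $\theta$ is multiplicative.
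\end{proof}

\section{Construction of Koszul algebras}\label{sec existence}

We construct a Koszul algebra first over $\Gamma$, then over $G_1$, and finally over $G$.

The functor $R\Gamma(K_1,-)$ is right adjoint to inflation from $\Gamma$ to $K$, which is symmetric monoidal. So $C_K\eqdef R\Gamma(K_1,\FF)$ is a commutative monoid. For a finite-dimensional $\Gamma$-module $M$, the projection formula gives isomorphisms
\begin{equation}\label{eq CK}
H^*(\Gamma,M\otimes C_K)\cong H^*(K,M),
\end{equation}
compatible with cup products.

\begin{lemma}\label{lem CK}
The monoid $C_K$ admits the structure of a Koszul algebra over $\Gamma$.
\end{lemma}

\begin{proof}
The group $K_1$ is uniform with Frattini subgroup $K_2$. By Lazard's theorem (\cite{Laz65}, \cite[Thm.~5.1.5]{SW00}), $H^*(K_1,\FF)$ is the exterior algebra on $\Hom(K_1/K_2,\FF)=V|_\Gamma$. The truncation $\tau_{\leq1}C_K$ is the cone of a class in $\Ext^2_\Gamma(V,\FF)=H^2(\Gamma,\fg)$. Up to sign, this class is the transgression of the tautological map $K_1\to\fg$, which is $\pm e|_\Gamma$ by \cite[Thm.~2.4.4]{NSW08}. Hence there is an isomorphism $E\cong\tau_{\leq1}C_K$ compatible with the units, and this defines $\iota$.
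\end{proof}

Let $C_\fg\eqdef\Omega^\bullet_{G_1/\FF}=\FF[G_1]\otimes\Lambda^\bullet\fg^*$ be the de Rham complex of $G_1$. It is a commutative differential graded algebra, on which $G_1\rtimes G$ acts by left translation and conjugation. Its terms are injective $G_1$-modules, and $(M\otimes C_\fg)^{G_1}$ is the Chevalley--Eilenberg complex of $M$. So for a bounded complex $M$ of $G$-modules we have $G$-equivariant isomorphisms
\begin{equation}\label{eq Cg}
H^*(G_1,M\otimes C_\fg)\cong H^*(\fg,M),
\end{equation}
compatible with cup products.

\begin{lemma}\label{lem Cg}
There is an invariant morphism $\iota:E\to C_\fg$ that makes $C_\fg$ a Koszul algebra over $G_1$.
\end{lemma}

\begin{proof}
Write $\FF[G_1]=\FF[z_1,\ldots,z_d]/(z_1^p,\ldots,z_d^p)$. Then $H^*(C_\fg)$ is the exterior algebra on the classes $z_a^{p-1}\mathrm dz_a$, and the inverse Cartier map $z\mapsto z^{p-1}\mathrm dz$ gives a $G$-isomorphism $V\cong H^1(C_\fg)$. Translations act trivially on $H^*(C_\fg)$ by Cartan's formula. Thus $\tau_{\leq1}C_\fg$ is the cone of an invariant class $e'\in\Ext^2_{G_1}(V,\FF)$. By \eqref{eq Cg} it fits into an exact sequence of $G$-modules
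\[
0=H^1(G_1,\FF)\to H^1(\fg,\FF)\to V\xrightarrow{\ e'\ }H^2(G_1,\FF)\to H^2(\fg,\FF).
\]
By Lemma \ref{lem small}(iv), $H^1(\fg,\FF)$ is a trivial module of dimension $\dim V^G$, so $\ker e'=V^G$. By Lemma \ref{lem witt}, $e|_{G_1}$ has the same kernel. Its image has no trivial constituent, so it maps to zero in the trivial module $H^2(\fg,\FF)$. Hence $e|_{G_1}$ and $e'$ have the same image, and they differ by a $G$-automorphism of $V$.

After changing the identification $V\cong H^1(C_\fg)$ by this automorphism, we obtain an isomorphism $E\to\tau_{\leq1}C_\fg$ in $\cD(G_1)$ which is the identity on cohomology. It is unique because $\Ext^1_{G_1}(V,\FF)=0$, and therefore it is invariant.
\end{proof}

\begin{lemma}\label{lem acyclic}
Let $M\in\cD(G)$ be a direct summand of a tensor power of $E$ or of $E^*$. Then $H^a(G/G_1,H^b(\fg,M))=0$ for all $a>0$ and all $b$.
\end{lemma}

\begin{proof}
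We may assume that $M$ is a tensor power. Under \eqref{eq Cg}, $\iota$ corresponds to an invariant retraction $E\to\FF$ of $u$ in the derived category of $\fg$-modules. So in this category there is an invariant isomorphism $E\cong\FF\oplus V[-1]$. Since $\fg$ acts trivially on $V$, we obtain $H^*(\fg,M)\cong H^*(\fg,\FF)\otimes H^*(M)$ as $G$-modules. By Lemma \ref{lem small}(iv) this is a direct sum of tensor powers of $V$ or of $V^*$, and we conclude by Lemma \ref{lem small}(iii).
\end{proof}

\begin{theorem}\label{thm C}
There is a Koszul algebra $C$ over $G$ with isomorphisms of monoids $C|_\Gamma\cong C_K$ and $C|_{G_1}\cong C_\fg$, the second of which is invariant.
\end{theorem}

\begin{proof}
Apply \eqref{eq section} to $R=C_\fg$. The morphisms $\iota_d$, $\eta^\sharp$ and $s$ are invariant. Hence $\ve\eqdef s\circ\iota_d$ is an invariant idempotent in the graded ring $A^*\eqdef\Ext^*_{G_1}(Y,Y)$, and its image is $C_\fg$.

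\medskip\noindent\textbf{Step 1.} We lift $\ve$ to $\cD(G)$.

By \eqref{eq Cg} and the self-duality $\eta^\sharp$ of $C_\fg$, we have isomorphisms of $G$-modules
\[
\ve A^b\cong\Ext^b_{G_1}(Y,C_\fg)\cong H^b(\fg,Y^*),\qquad A^b\ve\cong\Ext^b_{G_1}(C_\fg,Y)\cong H^{b+d}(\fg,Y).
\]
By Lemma \ref{lem acyclic} these modules have no higher $G/G_1$-cohomology. Consider the multiplicative Lyndon--Hochschild--Serre spectral sequence
\[
\mathcal E_2^{a,b}=H^a(G/G_1,A^b)\Longrightarrow\Ext^{a+b}_G(Y,Y),
\]
which lies in the region $a\geq0$, $b\geq-d$. Suppose that $\ve\in\mathcal E_2^{0,0}$ survives to $\mathcal E_r$. Left and right multiplication by $\ve$ are zero on $\mathcal E_2^{a,b}$ for $a>0$, hence also on its subquotient $\mathcal E_r^{a,b}$. The differential $\partial_r\ve$ lies in $\mathcal E_r^{r,1-r}$, so
\[
\partial_r\ve=\partial_r(\ve^2)=\ve\,(\partial_r\ve)+(\partial_r\ve)\,\ve=0.
\]
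Thus $\ve$ is a permanent cycle, that is, it lies in the image of $\End_{\cD(G)}(Y)\to A^0$.

The algebra $\End_{\cD(G)}(Y)$ is finite-dimensional, so $\ve$ lifts to an idempotent. Idempotents split in $\cD(G)$ by \cite{BS01}. We obtain a direct summand $C$ of $Y$ in $\cD(G)$ such that $C\to Y\xrightarrow{\iota_d}C_\fg$ is an invariant isomorphism in $\cD(G_1)$.

\medskip\noindent\textbf{Step 2.} We lift the algebra structure.

Let $M\in\cD(G)$ be a direct summand of a tensor power of $E$. Then $\Ext^*_{G_1}(M,C)\cong H^*(\fg,M^*)$ has no higher $G/G_1$-cohomology by Lemma \ref{lem acyclic}. Hence restriction gives an isomorphism
\[
\Hom_{\cD(G)}(M,C)\cong\Hom_{\cD(G_1)}(M,C_\fg)^G.
\]
This applies to $M=E$ and to $M=C^{\otimes n}$ for $n\geq0$. So the unit, the product and the morphism $\iota$ of $C_\fg$ lift uniquely to $C$, and the lifts satisfy the same identities. Thus $C$ is a Koszul algebra over $G$.

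Finally, $C|_\Gamma$ is a Koszul algebra over $\Gamma$. It is isomorphic to $C_K$ by Lemma \ref{lem CK} and Proposition \ref{prop unique}.
\end{proof}

\section{Lie algebra extensions between simple modules}\label{sec lie}

In this section $G^{\mathrm{der}}$ is simply connected. The group $\widetilde W\eqdef X\rtimes W$ acts on $X$ by $t_xw\cdot\lambda=px+w(\lambda+\rho)-\rho$. Put $W_p\eqdef\ZZ\Phi\rtimes W$ and $\widetilde W_1\eqdef\{w\in\widetilde W:w\cdot0\in X_1\}$. We say that $\lambda$ is \emph{$n$-deep in $C_0$} if
\[
n<\langle\lambda+\rho,\alpha^\vee\rangle<p-n\quad\text{for all positive roots }\alpha,
\]
and we write $\lambda\in C_0$ if this holds for $n=0$. Since $X/\ZZ\Phi$ has no $p$-torsion,
\begin{equation}\label{eq Wp}
w\cdot\lambda-\lambda\in\ZZ\Phi\quad\text{implies}\quad w\in W_p.
\end{equation}
In particular, weights in $C_0$ have trivial stabilizer in $\widetilde W$.

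For $w,w'\in\widetilde W_1$ we define the $G$-module $\sE^i(w,w')$ by
\[
\sE^i(w,w')^\vp=\Ext^i_\fg(L(w\cdot0),L(w'\cdot0)).
\]
The Chevalley--Eilenberg complex gives $p|\sE^i(w,w')|\leq2(p-1)(h-1)+2h-2$. Hence $|\sE^i(w,w')|\leq2h-2$, and $\sE^i(w,w')$ is semisimple.

\begin{lemma}\label{lem translation}
Let $w,w'\in\widetilde W_1$ and $\lambda\in C_0$.
\begin{enumerate}
\item For $\mu,\mu'\in X_+$ we have $\Ext^*_\fg(L(\mu),L(\mu'))=0$ unless $\mu'\in\widetilde W\cdot\mu$.
\item We have $\Ext^i_\fg(L(w\cdot\lambda),L(w'\cdot\lambda))\cong\sE^i(w,w')^\vp$.
\item Let $M$ be a finite-dimensional $G$-module. If $\lambda$ is $|M|$-deep in $C_0$, then $L(w\cdot\lambda)\otimes M\cong\bigoplus_\xi L(w\cdot(\lambda+\xi))^{\oplus\dim M_\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The corresponding statement for $G_1$ is the linkage principle \cite[II.9.22]{Jan03}. It implies (i) by \eqref{eq Cg}, since $G_1$ acts trivially on $H^*(C_\fg)$.

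(ii). By the translation principle \cite[II.7.15]{Jan03}, $L(w\cdot\lambda)$ is the component of $L(w\cdot0)\otimes L(\lambda)$ in the $W_p$-linkage class of $w\cdot\lambda$. By \eqref{eq Wp}, the highest weights of the other constituents are not in $\widetilde W\cdot\lambda$. Likewise, $L(w'\cdot\lambda)\otimes L(\lambda)^*$ is the direct sum of $L(w'\cdot0)$ and a module with no constituent of highest weight in $\widetilde W\cdot0$. So by (i), both sides of (ii) are isomorphic to
\[
\Ext^i_\fg\big(L(w\cdot0)\otimes L(\lambda),L(w'\cdot\lambda)\big)=\Ext^i_\fg\big(L(w\cdot0),L(w'\cdot\lambda)\otimes L(\lambda)^*\big).
\]

(iii). Let $\chi$ denote the Weyl character. By translation, $\operatorname{ch}L(w\cdot\lambda')=\sum_{x\in\widetilde W}c_x\chi(x\cdot\lambda')$ for all $\lambda'\in C_0$, with $c_x$ independent of $\lambda'$. Since $\chi(x\cdot\lambda)\operatorname{ch}M=\sum_\xi\dim M_\xi\,\chi(x\cdot(\lambda+\xi))$, the two sides of (iii) have the same character. The weights $w\cdot(\lambda+\xi)$ lie in a single alcove, so there are no extensions between the corresponding simple $G$-modules.
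\end{proof}

We now compute the modules $\sE^i(w,w')$ for $G=\SL_3$. Let $N$ be the standard representation. In terms of fundamental weights, the six modules $L(w\cdot0)$ are
\[
\begin{aligned}
L_0&=L(0,0),&L_1&=L(p-3,0),&L_2&=L(0,p-3),\\
U_0&=L(p-2,p-2),\quad&U_1&=L(p-2,1),\quad&U_2&=L(1,p-2),
\end{aligned}
\]
with indices in $\ZZ/3\ZZ$. Put $a\eqdef(1+t^3)(1+t^5)$, $b\eqdef t^2(1+t)(1+t^3)$ and $c\eqdef t(1+t^3)^2$. The groups $H^*(\mathfrak{sl}_3,L(\mu))$ were computed by Ibraev \cite{Ibr22}, and up to symmetry they account for the first two rows below.

\begin{proposition}\label{prop sl3}
For $M,M'\in\{L,U\}$, the polynomial $\sum_i[\Ext^i_{\mathfrak{sl}_3}(M_n,M'_{n'})]\,t^i$, with the Frobenius twist removed, is given by the following table.
\[
\begin{array}{cccc}
\toprule
(M,M')&n'=n&n'=n+1&n'=n-1\\
\midrule
(L,L)&a&Nb&N^*b\\
(L,U),\ (U,L)&c+\fg\,t^3(1+t)^2&Nc&N^*c\\
(U,U)&a+(1+\fg)b&(2N+S^2N^*)b&(2N^*+S^2N)b\\
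\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} Symmetries.

The stabilizer of $C_0$ in $\widetilde W$ permutes $(0,0)$, $(p-3,0)$, $(0,p-3)$ cyclically, and the highest weight of $U_n$ is the reflection of that of $L_n$ in the upper wall of $C_0$. So by Lemma \ref{lem translation}(ii) the answer depends on the indices only through $n'-n$. Twisting by $g\mapsto{}^tg^{-1}$ dualizes every semisimple module. It follows that negating both indices dualizes the $\Ext$-modules, and so does exchanging the two arguments. It therefore suffices to treat the six pairs listed in Step 3. By Poincar\'e duality for $\fg$ we also get $\dim\Ext^i=\dim\Ext^{8-i}$ for every pair.

\medskip\noindent\textbf{Step 2.} Localization.

Let $\cB$ be the variety of flags $\ell\subset\Pi\subset N$, let $\pi:\cB\to\mathbb P^2$ be the map to $\ell$, and put $Q\eqdef N/\ell$. We use the same letters for the tautological bundles. Let $\widetilde D$ be the enveloping algebra of the Lie algebroid on $\cB$ of $T$-invariant vector fields on $G/[B,B]$. By \cite[Thm.~3.2 and \S3.1.7]{BMR08}, $R\Gamma$ is fully faithful from the bounded derived category of coherent $\widetilde D$-modules with generalized central character $0$ to the derived category of $\fg$-modules, and $\Ext$-groups in the source may be computed among all $\widetilde D$-modules.

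We apply this to the Frobenius pullbacks $\vp^*\cF$ of equivariant vector bundles, with their canonical connections. Put $\Psi(\cF)\eqdef R\Gamma(\cB,\vp^*\cF)$. Using $H^2(\mathbb P^2,\ell^{\otimes p})=L_1$ and $S^pN/N^\vp=U_1$, we find, as in the appendix to \cite{BMR08},
\[
L_0=\Psi(\cO),\quad L_1=\Psi(\ell)[2],\quad L_2=\Psi((N/\Pi)^*)[2],\quad U_1=\Psi(\Pi)[1],\quad U_2=\Psi(Q^*)[1].
\]
Put $\cH\eqdef\cF^*\otimes\cF'$. The groups $\Ext^*_{\widetilde D}(\vp^*\cF,\vp^*\cF')$ are the hypercohomology of the $T$-invariant de Rham complex of $G/[B,B]$ with coefficients in $\vp^*\cH$. The $T$-invariant $1$-forms are the sections of the bundle $\fb$ of flag-preserving endomorphisms of $N$ modulo scalars. Hence the Cartier isomorphism gives a $G$-equivariant spectral sequence
\begin{equation}\label{eq ss}
\mathcal E_2^{r,j}=H^r(\cB,\cH\otimes\Lambda^j\fb)^\vp\Longrightarrow\Ext^{r+j}_\fg(\Psi(\cF),\Psi(\cF')).
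\end{equation}

\medskip\noindent\textbf{Step 3.} The initial terms.

There is an exact sequence $0\to N^*\otimes\ell\to\fb\to\fr\to0$ with $\fr\eqdef Q^*\otimes(\Pi/\ell)$. For $j=0,1,2$, the complexes $R\pi_*(\cG\otimes\Lambda^j\fr)$ are
\[
(\cO,\,0,\,\cO[-1])\ \text{ if }\cG=\cO,\qquad(Q,\,Q,\,0)\ \text{ if }\cG=N/\Pi,\qquad(\ell,\,Q[-1],\,N[-1])\ \text{ if }\cG=\Pi.
\]
For a bundle $\cG$ on $\mathbb P^2$, put $\gamma(\cG)\eqdef\sum_{r,j}[H^r(\mathbb P^2,\cG(-j))\otimes\Lambda^jN^*]\,x^ry^j$. The Euler sequence, Serre duality and $Q^*\cong Q(-1)$ give
\[
\begin{aligned}
\gamma(\cO)&=1+x^2y^3,&\gamma(\ell)&=Nx^2y^2(1+y),\\
\gamma(Q)&=N(1+xy^2),&\gamma(Q\otimes Q)&=(N\otimes N+N^*y)(1+xy^2),\\
\gamma(Q^*)&=N^*xy(1+xy^2),\quad&\gamma(Q\otimes Q^*)&=1+(1+\fg)xy(1+y)+x^2y^3.
\end{aligned}
\]
Filter $\Lambda^j\fb$ using the exact sequence above, and apply the Leray spectral sequence for $\pi$. We record a term that contributes to $H^r(\cB,\cH\otimes\Lambda^j\fb)$ with the monomial $x^ry^j$. The sum of these terms is $(1+xy^2)\gamma(\cG)$ if $\cH=\pi^*\cG$. It is $\gamma(Q^*)+xy\,\gamma(Q\otimes Q)+xy^2N\gamma(Q)$ if $\cH=Q\otimes\Pi$, and $(1+y)\gamma(Q\otimes Q^*)$ if $\cH=(N/\Pi)\otimes Q^*$. We obtain the following table, whose last column accounts for the shifts in Step 2.
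\[
\begin{array}{cccc}
\toprule
\text{pair}&\cH&\text{initial terms}&\text{factor}\\
\midrule
(L_0,L_0)&\cO&(1+xy^2)(1+x^2y^3)&1\\
(L_0,L_1)&\ell&Nx^2y^2(1+y)(1+xy^2)&t^{-2}\\
(L_0,U_2)&Q^*&N^*xy(1+xy^2)^2&t^{-1}\\
(U_2,U_2)&Q\otimes Q^*&(1+xy^2)\big(1+(1+\fg)xy(1+y)+x^2y^3\big)&1\\
(U_2,U_1)&Q\otimes\Pi&(2N^*+S^2N)xy(1+y)(1+xy^2)&1\\
(L_2,U_2)&(N/\Pi)\otimes Q^*&(1+y)\big(1+(1+\fg)xy(1+y)+x^2y^3\big)&t\\
\bottomrule
\end{array}
\]

\medskip\noindent\textbf{Step 4.} The differentials.

Every differential in these spectral sequences and in \eqref{eq ss} raises the total degree by one and strictly raises the degree in $x$. In the first five rows no two monomials are related in this way. Setting $x=y=t$ there gives the asserted entries.

In the last row the only possible differentials are $y\to xy$ and $xy^3\to x^2y^3$, and each has rank at most one. The first is nonzero if $H^0(\cB,\cH\otimes\fb)^G=0$. To check this, take the standard flag. The fiber $\Hom(N/\Pi,N/\ell)$ of $\cH^*$ is generated over $B$ by a vector fixed by $T$, $U_{\alpha_{12}}$ and $U_{\alpha_{13}}$. The fiber of $\fb$ has no nonzero vector with this property, which proves the vanishing. Hence $\Ext^2_\fg(L_2,U_2)=0$. By Step 1 we get $\Ext^6_\fg(L_2,U_2)=0$, so the second differential is nonzero as well. What remains is
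\[
t\big(1+\fg t^2+2(1+\fg)t^3+\fg t^4+t^6\big)=c+\fg\,t^3(1+t)^2.\qedhere
\]
\end{proof}

\section{The main result}\label{sec main}

Let $\cA$ be the algebra $\FF[G]$, with $G$ acting by $(g\cdot z)(g')=z(g^{-1}g'\vp(g))$. For an integer $0\leq m\leq p-h+1$, let $\cA_m\subseteq\cA$ be the span of the matrix coefficients of the modules $M$ with $|M|\leq m$. By Lemma \ref{lem small}(i),
\begin{equation}\label{eq Am}
\cA_m=\bigoplus_{\nu\in X_+,\ |\nu|\leq m}L(\nu)\otimes(L(\nu)^*)^\vp.
\end{equation}
We have $\cA_m\cA_{m'}\subseteq\cA_{m+m'}$ if $m+m'\leq p-h+1$. Since $\fg$ acts trivially on Frobenius twists, \eqref{eq Am} shows that the following is a precise form of Theorem \ref{thm intro}.

\begin{theorem}\label{thm main}
Let $0\leq m\leq p-h+1$ and let $M$ be a finite-dimensional $G$-module with $|M|\leq m(p-1)$. There is an isomorphism
\[
H^*(\fg,M\otimes\cA_m)^G\cong H^*(K,M),
\]
functorial in $M$ and compatible with increasing $m$. If $(M',m')$ is a second such pair and $m+m'\leq p-h+1$, then the cup product for $K$ corresponds to the cup product
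\[
H^*(\fg,M\otimes\cA_m)^G\otimes H^*(\fg,M'\otimes\cA_{m'})^G\to H^*(\fg,M\otimes M'\otimes\cA_{m+m'})^G.
\]
\end{theorem}

\begin{proof}
Fix $C$ and the two isomorphisms of Theorem \ref{thm C}, and consider
\begin{multline*}
H^*(\fg,M\otimes\cA_m)^G\xleftarrow{\ (1)\ }H^*(G,M\otimes\cA_m\otimes C)\xrightarrow{\ (2)\ }H^*(G,M\otimes\cA\otimes C)\\
\xrightarrow{\ (3)\ }H^*(\Gamma,M\otimes C)\cong H^*(K,M).
\end{multline*}
Here (1) is restriction to $G_1$ followed by \eqref{eq Cg}, (2) is induced by the inclusion, and (3) is restriction to $\Gamma$ followed by evaluation at $1\in G$. The last isomorphism is \eqref{eq CK}. All these maps are functorial and respect cup products. It remains to prove that (1), (2) and (3) are isomorphisms.

By Lang's theorem, $g\mapsto g\vp(g)^{-1}$ is an isomorphism $G/\Gamma\to G$. Thus $\cA=\operatorname{ind}_\Gamma^G\FF$, and $\operatorname{ind}_\Gamma^G$ is exact because $G/\Gamma$ is affine. So (3) is an isomorphism by Shapiro's lemma and the tensor identity.

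By the theorem of Donkin and Koppinen \cite[II.4.20]{Jan03}, the $G\times G$-module $\FF[G]$ has a good filtration in which each $\nabla(\nu)\boxtimes\Delta(\nu)^*$, $\nu\in X_+$, occurs exactly once. The submodule $\cA_m$ is the sum of the factors with $|\nu|\leq m$. So by \cite[II.4.17]{Jan03}, the $G$-module $\cA/\cA_m$ has an exhaustive filtration whose factors are the modules
\[
\cA(\nu)\eqdef\nabla(\nu)\otimes(\Delta(\nu)^*)^\vp
\]
with $|\nu|>m$. For any $\nu\in X_+$, write $H^j(\fg,M\otimes\nabla(\nu))=(N^j_\nu)^\vp$. By Theorem \ref{thm C} and \eqref{eq Cg}, the Lyndon--Hochschild--Serre spectral sequence for $G_1\subseteq G$ reads
\begin{equation}\label{eq LHS}
\Ext^r_G(\Delta(\nu),N^j_\nu)\Longrightarrow H^{r+j}(G,M\otimes\cA(\nu)\otimes C).
\end{equation}
The Chevalley--Eilenberg complex gives the following bound, which does not depend on $j$:
\begin{equation}\label{eq bound}
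p\,|N^j_\nu|\leq|M|+|\nu|+2h-2<(m+1)(p-1)+|\nu|.
\end{equation}

\medskip\noindent\textbf{Case 1.} $|\nu|\geq m+1$.

By \eqref{eq bound} we have $|N^j_\nu|<|\nu|$, so all terms of \eqref{eq LHS} vanish by Lemma \ref{lem small}(ii). Since cohomology commutes with filtered colimits, we get $H^*(G,M\otimes(\cA/\cA_m)\otimes C)=0$. Hence (2) is an isomorphism.

\medskip\noindent\textbf{Case 2.} $|\nu|\leq m$.

By \eqref{eq bound} we have $|N^j_\nu|\leq m$, so $N^j_\nu$ is small. By Lemma \ref{lem small}(ii), \eqref{eq LHS} is concentrated in $r=0$ and its edge map is an isomorphism. The sum of these edge maps is (1), which is therefore an isomorphism.
\end{proof}

From now on $G^{\mathrm{der}}$ is simply connected. The Serre weights are then the restrictions $F(\lambda)\eqdef L(\lambda)|_\Gamma$ for $\lambda\in X_1$, and $F(\lambda)\cong F(\mu)$ if and only if $\lambda-\mu\in(\vp^*-1)X^0$ \cite[Lemma~9.2.4]{GHS18}.

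\begin{proof}[Proof of Corollary \ref{cor intro}]
Apply Theorem \ref{thm main} to $M=L(\lambda)^*\otimes L(\mu)$ and $m=2h-2$. The Yoneda product is the cup product followed by the composition map on the coefficients. If $p\geq5h-5$, then $2m\leq p-h+1$, so the second part of the theorem applies. By the first part, replacing $\cA_m$ with $\cA_{2m}$ does not change the target group.
\end{proof}

We call a Serre weight \emph{$n$-deep} if it has the form $F(w\cdot\lambda)$, where $w\in\widetilde W_1$ and $\lambda$ is $n$-deep in $C_0$.

\begin{theorem}\label{thm generic}
Let $w\in\widetilde W_1$, let $\lambda$ be $(2h-2)$-deep in $C_0$, and put $\sigma=F(w\cdot\lambda)$. For all $\mu\in X_1$ and $i\geq0$ we have
\[
\dim\Ext^i_K(\sigma,F(\mu))=\sum_{\substack{(w',\xi)\in\widetilde W_1\times X\\ w'\cdot(\lambda-\xi)=\mu}}\dim\sE^i(w,w')_\xi.
\]
Consequently $\sum_\tau\dim\Ext^i_K(\sigma,\tau)=\sum_{w'\in\widetilde W_1/X^0}\dim\sE^i(w,w')$, where $\tau$ runs over the Serre weights.
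\end{theorem}

\begin{proof}
In Corollary \ref{cor intro}, move $L(\nu)$ to the first argument and apply Lemma \ref{lem translation}(iii) to $L(w\cdot\lambda)\otimes L(\nu)^*$. The left-hand side becomes
\[
\sum_{\xi}\ \sum_{|\nu|\leq2h-2}\dim L(\nu)_\xi\cdot\dim\Hom_G\big(L(\nu)^\vp,\Ext^i_\fg(L(w\cdot(\lambda-\xi)),L(\mu))\big).
\]
Only weights with $|\xi|\leq2h-2$ contribute to either side, and for these $\lambda-\xi\in C_0$. By Lemma \ref{lem translation}(i), the inner sum vanishes unless $\mu=w'\cdot(\lambda-\xi)$ for some $w'\in\widetilde W$. In that case $w'$ is unique and lies in $\widetilde W_1$, and the $\Ext$-module is $\sE^i(w,w')^\vp$ by Lemma \ref{lem translation}(ii). Since $\sE^i(w,w')$ is a direct sum of modules $L(\nu)$ with $|\nu|\leq2h-2$, the inner sum equals $\dim\sE^i(w,w')_\xi$. This proves the first formula.

Let $x\in X^0$ act on pairs by $(w',\xi)\mapsto(t_{\vp^*x/p}\,w',\xi+x)$. This action preserves $\dim\sE^i(w,w')_\xi$ and adds $(\vp^*-1)x$ to $w'\cdot(\lambda-\xi)$. On $X^0$, the map $\vp^*/p$ is bijective and $\vp^*-1$ is injective. Summing over the orbits gives the second formula.
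\end{proof}

Finally let $G=\Res_{\OL/\Zp}\GL_3$. We write $G_\FF=\prod_{j\in\ZZ/f\ZZ}\GL_3$, indexed so that $\vp$ maps the $j$-th factor to the $(j+1)$-th factor.

\begin{corollary}\label{cor GL3}
Let $w\in\widetilde W_1$, let $\lambda$ be $4$-deep in $C_0$, and let $\mu\in X_1$. Then
\begin{multline*}
\sum_i\dim\Ext^i_{K/Z_1}(F(w\cdot\lambda),F(\mu))\,t^i\\
=\sum_{w'\cdot(\lambda-\xi)=\mu}\ \prod_{j\in\ZZ/f\ZZ}\ \sum_i\dim\Ext^i_{\mathfrak{sl}_3}\big(L(w_j\cdot0),L(w'_j\cdot0)\big)_{p\xi_{j+1}}\,t^i.
\end{multline*}
The $\GL_3$-modules on the right are determined by their central characters and Proposition \ref{prop sl3}.
\end{corollary}

\begin{proof}
Since $p\neq3$, we have $K\cong Z_1\times K/Z_1$ with $Z_1\cong\Zp^f$, and $\fg=\FF^f\times\mathfrak{sl}_3^f$. In both cases the first factor acts trivially on the modules involved. So we may apply the K\"unneth formula to both sides of Theorem \ref{thm generic} and divide by $(1+t)^f$.
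\end{proof}

\begin{proof}[Proof of Theorem \ref{thm GL3 intro}]
The same argument, applied to the second formula of Theorem \ref{thm generic}, expresses the total as a product over $j$. The $j$-th factor is the sum of the dimensions of the six entries of Proposition \ref{prop sl3} with first argument $L(w_j\cdot0)$. This sum is $a+6b+7c+8t^3(1+t)^2=P_0$ in the lower alcove, and $a+33b+7c+8t^3(1+t)^2=P_1$ in the upper alcove.
\end{proof}

\end{document}
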